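# Deterministic, uniformly discrete dense forests with a single logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we construct a dense forest in $\mathbb R^d$ that is deterministic, is uniformly discrete, and has visibility $O(\varepsilon^{-(d-1)}\log(1/\varepsilon))$. This improves the best known bound for deterministic forests, due to Tsokanos, and the best known bound for uniformly discrete forests, due to Alon. The same visibility was previously attained only by a random forest of Kashkan, which is not uniformly discrete. Our set meets every convex body whose volume exceeds a constant times the logarithm of its diameter. In the plane we also give a forest with this visibility by an explicit digit formula.

## 1. Introduction

A set $F\subset\mathbb R^d$ has *finite density* if it has $O(T^d)$ points in the ball of radius $T\ge1$ about the origin. It is a *dense forest with visibility $V$* if, in addition, every segment of length $V(\varepsilon)$ passes within distance $\varepsilon$ of $F$. It is *uniformly discrete* if the distances between its points are bounded below. Uniform discreteness was part of Bishop's original formulation of the problem; see the survey [1].

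Every dense forest has $V(\varepsilon)\gg\varepsilon^{-(d-1)}$, so we write $V(\varepsilon)=O(\varepsilon^{-(d-1)}E(\varepsilon))$. The best previous results that I know of are listed below, with $\eta>0$ arbitrary.

| Source | Dimension | Loss $E(\varepsilon)$ | Deterministic | Uniformly discrete |
|---|---|---|---|---|
| Solomon–Weiss [7] | all | no effective bound | yes | yes |
| Adiceam–Solomon–Weiss [2] | 2 | $\varepsilon^{-4-\eta}$ | yes | yes |
| Alon [3] | 2 | $2^{O(\sqrt{\log(1/\varepsilon)})}$ | no | yes |
| Tsokanos [8] | all | $\log\frac1\varepsilon\,(\log\log\frac1\varepsilon)^{1+\eta}$ | yes | no |
| Kashkan [5] | all | $\log\frac1\varepsilon$ | no | no |
| **This paper** | **all** | $\log\frac1\varepsilon$ | **yes** | **yes** |

Alon noted that his method extends to higher dimensions. He also suggested that in the plane it could be optimised to give $E=\log\frac1\varepsilon\log\log\frac1\varepsilon$, but Tsokanos [8] reports that this could not be verified.

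Throughout, $|\cdot|$ is the sup norm, $B=[-1,1]^d$, and diameters are taken in the sup norm. For a convex body $K$ put
$$\ell(K)=\log(2+\operatorname{diam}K).$$
The positive constants $c,C$, and all implied constants, depend only on $d$.

**Theorem 1.** For every $d\ge2$ there is a map $p:\mathbb Z^d\to\mathbb R^d$, with $|p(z)-z|\le1$, such that $F=p(\mathbb Z^d)$ has the following properties.

(a) $|p(z)-p(z')|\ge c$ whenever $z\ne z'$.

(b) For every convex body $K\subset\mathbb R^d$,
$$c\operatorname{vol}K-C\ell(K)\ \le\ \#(F\cap K)\ \le\ C\operatorname{vol}K+C\ell(K).$$

(c) A deterministic algorithm computes $p(z)$ to accuracy $\delta$ in time polynomial in $1/\delta$ and $\log(2+|z|)$.

(d) The displacement $z\mapsto p(z)-z$ is a uniform limit of periodic functions.

**Corollary 2.** The set $F$ is a deterministic, uniformly discrete dense forest with visibility
$$V(\varepsilon)=O\big(\varepsilon^{-(d-1)}\log(1/\varepsilon)\big).$$
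More generally, if $1\le k<d$ and $0<\varepsilon\le1/2$, then every $k$-dimensional Euclidean disc of $k$-volume at least $C\varepsilon^{k-d}\log(1/\varepsilon)$ comes within distance $\varepsilon$ of $F$.

*Proof.* Let $K$ be the closed $\varepsilon$-neighbourhood of a disc of $k$-volume $A\varepsilon^{k-d}\log(1/\varepsilon)$, where $A\ge2$. Then $\operatorname{vol}K\gg A\log(1/\varepsilon)$ and $\ell(K)\ll\log A+\log(1/\varepsilon)$. The lower bound in (b) is therefore positive when $A$ is a large constant. ∎

Corollary 2 removes the factor $(\log\log\frac1\varepsilon)^{1+\eta}$ from Tsokanos's bound and goes beyond the bound suggested by Alon. It also answers Problem 16 of [1], which asks for a forest that is simultaneously deterministic, uniformly discrete and of good visibility.

In Theorem 1, "deterministic" has the algorithmic meaning (c), whereas Tsokanos's forest is given by a formula. In the plane we remove the iterated logarithm in that stricter sense too.

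**Theorem 3.** The set $G\subset\mathbb R^2$ defined by the explicit digit recursion (6)–(7) below has finite density and meets every convex body $K$ with $\operatorname{area}K\ge C\ell(K)$. In particular, it is a dense forest with visibility $O(\varepsilon^{-1}\log(1/\varepsilon))$.

**What is not proved.** I do not obtain $E=o(\log\frac1\varepsilon)$. For forests that need be neither deterministic nor uniformly discrete, the order of the visibility bound therefore remains Kashkan's. In the plane, a smaller order would improve the growth bound $O(T^2\log T)$ for Danzer sets, which dates from 1971 [4]. The set $G$ is not claimed to be uniformly discrete.

**Method.** As in Alon's construction [3], the points of $F$ are located in stages of increasing precision. Here the stages preserve the averages of a density along all long segments, with summable errors. A given convex body then suffers a constant-factor loss at only two stages. Each stage is a finite periodic problem, which we solve by conditional expectations. Theorem 3 is proved independently, using a variant of the mixed-radix van der Corput sequence and Minkowski's convex body theorem.

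## 2. Preliminary lemmas

### Rounding

The first lemma is a standard form of the method of conditional expectations; compare Raghavan [6].

**Lemma 4.** Let $X_1,\dots,X_n$ be independent random variables, each taking finitely many values. For $1\le t\le m$ let $\lambda_t\in(0,1/2]$ and $f_t(x)=\sum_i f_{t,i}(x_i)$, where $0\le f_{t,i}\le1$. Then some possible outcome $x$ satisfies
$$|f_t(x)-\mathbb Ef_t|\le\lambda_tf_t(x)+\lambda_t^{-1}\log(2m)\qquad(1\le t\le m).$$
For rational data, such an $x$ can be found deterministically in polynomial time.

*Proof.* The function
$$\Phi(x)=\sum_{t}\sum_{\pm}\prod_i\frac{1\pm\lambda_tf_{t,i}(x_i)}{1\pm\lambda_t\mathbb Ef_{t,i}}$$
has mean $2m$. Its conditional mean given $x_1,\dots,x_j$ is the same expression with the products restricted to $i\le j$. Choose $x_1,x_2,\dots$ in turn to minimise this conditional mean, breaking ties in a fixed order. Then $\Phi(x)\le2m$, so each product is at most $2m$. Take logarithms and use $v-v^2\le\log(1+v)\le v$ for $|v|\le1/2$. This gives
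$$\pm\lambda_t\big(f_t(x)-\mathbb Ef_t\big)-\lambda_t^2f_t(x)\le\log(2m).\qquad∎$$

### Convex geometry

For a continuous function $\rho\ge0$, a point $x\in\mathbb R^d$ and a vector $u$ with $|u|=1$, write
$$A_L\rho(x,u)=\frac1L\int_0^L\rho(x+tu)\,dt .$$

**Lemma 5.** Suppose that $\alpha\le A_L\rho\le\gamma$ everywhere. Then every convex body $K$ of diameter at least $2L$ satisfies
$$2^{-d}\alpha\operatorname{vol}K\le\int_K\rho\le2^d\gamma\operatorname{vol}K.$$

*Proof.* Choose the origin and $u$, with $|u|=1$, so that $0$ and $2Lu$ lie in $K$. For $0\le t\le L$, convexity gives
$$\tfrac12K+tu\subset K\subset(2K-Lu)+tu.$$
Integrate $\rho$ over these three sets and average over $t$. ∎

We recall a standard fact. Let $T$ be a simplex of maximal volume in $K$, and take its centroid as the origin. By maximality, the barycentric coordinates of any point of $K$ are at least $-1$. Hence
$$T\subset K\subset(d+2)T.\tag{1}$$

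**Lemma 6.** There is $c_1=c_1(d)>0$ with the following property. Let $K$ be a convex body of volume at least $1$ and diameter $D$, and let $0<h\le c_1D^{1-d}$. Then there are simplices $S^\pm$ with vertices in $h\mathbb Z^d$ such that
$$S^-+3hB\subset K,\qquad K+3hB\subset S^+,$$
$$\operatorname{vol}S^\pm\asymp\operatorname{vol}K,\qquad \frac{D}{4(d+2)}\le\operatorname{diam}S^\pm\le(d+4)D.$$

*Proof.* Take $T$ as in (1), translating the grid together with $K$. We have $\operatorname{vol}T\gg1$, and the facets of $T$ have $(d-1)$-volume $O(D^{d-1})$. So all heights of $T$ are $\gg D^{1-d}$, and $16hB\subset T$ if $c_1$ is small.

Obtain $S^-$ and $S^+$ by rounding the vertices of $\frac12T$ and $(d+3)T$ to the grid. In each direction, rounding changes the support function by at most $1/16$ of the support function of $T$. Thus
$$\tfrac7{16}T\subset S^-\subset\tfrac9{16}T,\qquad (d+3-\tfrac1{16})T\subset S^+\subset(d+3+\tfrac1{16})T.$$
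All the claims follow from (1) and $3hB\subset\frac3{16}T$. ∎

### A separated starting density

Define the tent function
$$\varphi_\delta(x)=\prod_{i=1}^d\delta^{-1}\big(1-|x_i|/\delta\big)_+ .$$
It is a probability density supported on $\delta B$, with Lipschitz constant at most $d\delta^{-d-1}$. If $|u|=1$, then $\int_{\mathbb R}\varphi_\delta(x+tu)\,dt\le\delta^{1-d}$, because some coordinate of $u$ is $\pm1$.

If $\delta/\delta'$ is an integer, linear interpolation in each coordinate gives
$$\varphi_\delta(x)=\sum_{v\in\delta'\mathbb Z^d}(\delta')^d\varphi_\delta(v)\,\varphi_{\delta'}(x-v).\tag{2}$$
Integrating (2) shows that the weights $(\delta')^d\varphi_\delta(v)$ sum to $1$.

Put $M=4(d+1)^2$, $N_0=7\cdot2^dMd$ and $\delta_0=1/N_0$.

**Lemma 7.** There are explicit nonempty sets $E_z\subset\delta_0\mathbb Z^d\cap(z+\frac12B)$, for $z\in\mathbb Z^d$, with the following properties.

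1. $E_{z+2w}=E_z+2w$ for all $w\in\mathbb Z^d$.
2. $\operatorname{dist}(E_z,E_{z'})\ge5\delta_0$ for $z\ne z'$.
3. The function
$$\rho_0(x)=\sum_z\frac1{\#E_z}\sum_{y\in E_z}\varphi_{\delta_0}(x-y)$$
satisfies $\alpha_0\le A_1\rho_0\le\gamma_0$ for some positive constants $\alpha_0,\gamma_0$.

*Proof.* Let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and put $g(x)=M\sum_i\|x_i\|^2$. This function is $Md$-Lipschitz. Define $\kappa(z)=\sum_{i=1}^d2^{-i}(z_i\bmod2)$ and
$$E_z=\{y\in\delta_0\mathbb Z^d\cap(z+\tfrac12B):\ \|g(y)-\kappa(z)\|\le Md\delta_0\}.$$
Property 1 is clear.

For property 2, let $y\in E_z$ and $y'\in E_{z'}$ with $z\ne z'$. If $z\equiv z'\pmod2$, then $|y-y'|\ge1$. Otherwise
$$Md\,|y-y'|\ge2^{-d}-2Md\delta_0=5Md\delta_0.$$

For property 3, consider a segment $x+tu$ with $0<t<1$ and $|u|=1$. Each nonconstant coordinate lies in $\mathbb Z+\frac12$ for at most one value of $t$. Hence some subsegment, of parameter length at least $1/(d+1)$, lies in a single cube $z+\frac12B$. On that subsegment $g$ is a quadratic polynomial in $t$ with leading coefficient at least $M$. Its oscillation is therefore at least $M/(4(d+1)^2)=1$. So the closed subsegment contains a point $x^*$ with $g(x^*)\equiv\kappa(z)\pmod 1$.

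Since $N_0$ is even, the cube contains a grid point $y$ with $|y-x^*|\le\delta_0/2$, and this $y$ lies in $E_z$. Applying the argument to an axis-parallel segment centred at $z$ shows that every $E_z$ is nonempty.

Within distance $\delta_0/4$ of $x^*$ we have $\rho_0\ge(4\delta_0)^{-d}(N_0+1)^{-d}$. This gives the lower bound on $A_1\rho_0$. The upper bound holds because $\rho_0$ is bounded. ∎

## 3. Proof of Theorem 1

### Parameters

Let $N_1$ be a sufficiently large multiple of $N_0$. All the conditions imposed on it below are effective and depend only on $d$. Put $L_0=1$ and $Q_0=2$, and for $s\ge1$ put
$$\delta_s=1/N_s,\qquad L_s=N_s^{d+2},\qquad Q_s=L_s^2,\qquad N_{s+1}=L_s^d .$$
In each of the sequences $N_s$, $L_s$, $Q_s$, every term divides the next. Also $\sum_{r\ge s}\delta_r\le2\delta_s$ for all $s\ge0$.

At stage $s\ge1$ we construct a map $p_s:\mathbb Z^d\to\delta_s\mathbb Z^d$ satisfying $p_s(z+Q_sw)=p_s(z)+Q_sw$. We associate with it the density
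$$\rho_s(x)=\sum_{z}\varphi_{\delta_s}(x-p_s(z)).$$

### The random experiment at stage $s$

For $z\in\{0,\dots,Q_s-1\}^d$, take independent random variables $X_z=Y_z+V_z$, defined as follows.

- If $s=1$, then $Y_z$ is uniform on $E_z$. If $s>1$, then $Y_z=p_{s-1}(z)$.
- $V_z$ is independent of $Y_z$ and takes the value $v\in\delta_s\mathbb Z^d$ with probability $\delta_s^d\varphi_{\delta_{s-1}}(v)$.

Each outcome defines a candidate $p_s$, by setting $p_s(z)=X_z$ and extending periodically. By (2),
$$\mathbb E\rho_s=\rho_{s-1}.$$

For every outcome, the tent centred at $p_s(z)$ is supported within distance $\delta_0+\dots+\delta_s\le2\delta_0$ of $E_z$. So this support lies in $z+B$, and distinct tents have disjoint supports. In particular $\rho_s$ is $dN_s^{d+1}$-Lipschitz.

### The deterministic choice

We choose the outcome by Lemma 4, with two families of test functions.

- **Simplex tests.** For every simplex $S$ with vertices in $\delta_{s+1}\mathbb Z^d$ and diameter at most $Q_s/2$, take $f=\int_S\rho_s$ and $\lambda=1/2$.
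- **Segment tests.** For all $x,u\in Q_s^{-1}\mathbb Z^d$ with $|u|=1$, take $\lambda=\delta_s$ and
$$f=\delta_s^{d-1}\int_0^{L_s}\rho_s(x+tu)\,dt=N_s^3\,A_{L_s}\rho_s(x,u).$$

Each test simplex or segment has diameter at most $Q_s/2$. For a given $z$, it therefore meets at most one of the cubes $z+Q_sw+B$. Hence each variable $X_z$ contributes a number in $[0,1]$ to each test.

Translation by $Q_s\mathbb Z^d$ does not change a test function. So there are $m\le N_s^{C}$ distinct tests, with $C$ independent of $N_1$.

Fix the outcome supplied by Lemma 4. For every test simplex we obtain
$$\tfrac12\int_S\rho_{s-1}-C\log N_s\ \le\ \int_S\rho_s\ \le\ 2\int_S\rho_{s-1}+C\log N_s.\tag{3}$$
For every test segment we obtain
$$|A_{L_s}\rho_s-A_{L_s}\rho_{s-1}|\le\delta_sA_{L_s}\rho_s+N_s^{-2}\log(2m).$$

### Segment averages stay bounded above and below

For $s\ge1$, let $\alpha_s$ and $\gamma_s$ be the infimum and supremum of $A_{L_s}\rho_s$ over all $(x,u)$. Since $L_{s-1}$ divides $L_s$, we have $\alpha_{s-1}\le A_{L_s}\rho_{s-1}\le\gamma_{s-1}$.

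Rounding an arbitrary pair $(x,u)$ to the grid $Q_s^{-1}\mathbb Z^d$ preserves $|u|=1$ and moves each point of the segment by at most $2/L_s$. By the Lipschitz bound, it changes $A_{L_s}\rho_s$ by at most $2d\delta_s$. It follows that
$$\alpha_s\ge(1-\delta_s)\alpha_{s-1}-C'\delta_s,\qquad\gamma_s\le(1+2\delta_s)\gamma_{s-1}+C'\delta_s,$$
where $C'$ is independent of $N_1$. Since $\sum_{s\ge1}\delta_s\le2/N_1$, a sufficiently large $N_1$ ensures that
$$\alpha_0/2\le A_{L_s}\rho_s\le2\gamma_0\qquad\text{for all }s\ge0.\tag{4}$$

### Properties (a), (c) and (d)

We have $|p_{s+1}(z)-p_s(z)|\le\delta_s$. Hence $p=\lim p_s$ exists and satisfies
$$|p(z)-p_s(z)|\le2\delta_s.\tag{5}$$
This proves (d).

The point $p(z)$ lies within $2\delta_0$ of $E_z$. So $|p(z)-z|\le1$, and Lemma 7 gives (a) with separation $\delta_0$.

Stage $s$ involves $N_s^{O(1)}$ variables, values and tests. Each number $f_{t,i}(x_i)$ comes from integrating a tent over a rational simplex or segment. In fixed dimension, this is a rational number computable in time polynomial in $\log N_s$. So stages $1,\dots,s$ take time $N_s^{O(1)}$ in total.

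The first $s$ with $2\delta_s\le\delta$ has $N_s\ll\delta^{-d(d+2)}$. We then read off $p_s(z)$ by reducing $z$ modulo $Q_s$. By (5), this proves (c).

### Property (b)

Let $D=\operatorname{diam}K$. If $\operatorname{vol}K<1$, the lower bound is trivial. The upper bound then follows from the upper bound for $K+tB$, where $t\le1/2$ is chosen so that the volume is $1$. If $D<8(d+2)$, both bounds are immediate, using (a). We may therefore assume that $\operatorname{vol}K\ge1$ and that, for some $s\ge1$,
$$8(d+2)L_{s-1}\le D<8(d+2)L_s .$$

Because $N_1$ is large, we have
$$\delta_{s+1}=L_s^{-d}\le c_1D^{1-d}\qquad\text{and}\qquad(d+4)D\le Q_s/2.$$
Apply Lemma 6 with $h=\delta_{s+1}$. The simplices $S^\pm$ have diameter at least $2L_{s-1}$, so (4) and Lemma 5 give
$$\int_{S^\pm}\rho_{s-1}\asymp\operatorname{vol}K.$$

Both simplices are tests at stage $s$ and also at stage $s+1$. Two applications of (3) give
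$$\int_{S^-}\rho_{s+1}\ge c\operatorname{vol}K-C\log N_{s+1},\qquad\int_{S^+}\rho_{s+1}\le C\operatorname{vol}K+C\log N_{s+1}.$$
Moreover $\log N_{s+1}\ll\ell(K)$. Indeed, $N_2$ is a constant, and $N_{s+1}=L_{s-1}^{d^2(d+2)}$ for $s\ge2$.

By (5), the tent of $\rho_{s+1}$ indexed by $z$ is supported in $p(z)+3hB$, and it has mass $1$. If it meets $S^-$, then $p(z)\in K$. If $p(z)\in K$, then it is supported in $S^+$. Therefore
$$\int_{S^-}\rho_{s+1}\le\#(F\cap K)\le\int_{S^+}\rho_{s+1}.$$
This proves (b) and completes the proof of Theorem 1. ∎

## 4. An explicit planar forest: proof of Theorem 3

### Definition

For real $n$ and integers $0\le a\le b$, put
$$\beta(n;a,b)=2^{-b}\big(\lfloor n/2^a\rfloor\bmod2^{b-a}\big)\in[0,\,2^{-a}-2^{-b}].$$
For odd $k$, a dyadic rational $y$ has a residue $y\bmod k\in\{0,\dots,k-1\}$, defined by the ring homomorphism $\mathbb Z[1/2]\to\mathbb Z/k\mathbb Z$.

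Fix integers $e\ge2$ and $0\le f<e$. For $j\ge0$ put
$$a_j=9^{f+je},\qquad k_j=3^{f+je+1}.$$
Given $(n,m)\in\mathbb Z^2$, start from $y_0=m+\beta(n;0,a_0)$ and define
$$\begin{aligned}
i_j&=a_j+(n\bmod k_j)+k_j\,(y_j\bmod k_j),\\
y_{j+1}&=y_j+k_j\,\beta(n;a_j,i_j)+k_j\,\beta(n;i_j,a_{j+1}).
\end{aligned}\tag{6}$$
This makes sense because $k_j^2=9a_j$, so that $a_j\le i_j<10a_j<a_{j+1}$.

We have $0\le y_{j+1}-y_j\le3\sqrt{a_j}\,2^{-a_j}$, so $y_\infty=\lim y_j$ exists. Let $P_{e,f}$ be the set of all the points $(n,y_\infty)$, and let $R(x,y)=(y,x)$. Define
$$G=\bigcup_{e\ge2}\ \bigcup_{0\le f<e}3^e\big(P_{e,f}\cup RP_{e,f}\big).\tag{7}$$

Since $a_{j+1}\ge81a_j$, summing the increments gives
$$0\le y_\infty-y_j\le4\sqrt{a_j}\,2^{-a_j}.\tag{8}$$

### Finite density

By (8), $|y_\infty-m|\le3$. If $3^e\le T$, the set $3^eP_{e,f}$ therefore has $O(9^{-e}T^2)$ points in $TB$.

If $3^e>T$, only the column $n=0$ can contribute. There every term $\beta$ vanishes, so the only point in $TB$ is the origin. Since $\sum_e e\,9^{-e}<\infty$, the set $G$ has finite density.

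### Arithmetic structure

Let $k$ be odd. Say that a set has *type $(k,a)$* if it has the form
$$\{(n,y)\in\mathbb Z\times\mathbb Z[1/2]:\ n\bmod k=r,\ \ y\bmod k=r',\ \ y+\mathbb Z=\psi(n)\},$$
where $\psi:\mathbb Z/2^a\mathbb Z\to2^{-a}\mathbb Z/\mathbb Z$ is a bijection. We call $(r,r')$ its *residue*. Such a set is invariant under translation by $k2^a\mathbb Z^2$.

**Lemma 8.** For every $j\ge0$ and every integer $i\in[a_j,10a_j)$ there is a set $\Gamma$ of type $(k_j,i)$ with the following property. For each $(n,y)\in\Gamma$, the set $P_{e,f}$ contains a point
$$\big(n,\ y+k_j\beta(n;i,a_{j+1})+\theta\big)\qquad\text{with}\qquad0\le\theta\le4\sqrt{a_{j+1}}\,2^{-a_{j+1}}.$$

*Proof.* We first claim that the map
$$(n,y)\mapsto(n,\,y+k\beta(n;a,b))$$
carries a set of type $(k,a)$ onto a set of type $(k,b)$ with the same residue. The map is a bijection of $\mathbb Z\times\mathbb Z[1/2]$ that preserves residues modulo $k$. It replaces $\psi$ by $\psi'(n)=\psi(n)+k\beta(n;a,b)$.

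Since $k$ is odd, the value of $\psi'(n)$ modulo $2^{-a}\mathbb Z$ determines $\lfloor n/2^a\rfloor\bmod2^{b-a}$. Then $\psi'(n)$ determines $\psi(n)$, and hence $n\bmod2^a$. So $\psi'$ is a bijection from $\mathbb Z/2^b\mathbb Z$ to $2^{-b}\mathbb Z/\mathbb Z$, which proves the claim.

Next we show by induction that the points $(n,y_j)$ form $k_j^2$ sets of type $(k_j,a_j)$, one for each residue. This is clear for $j=0$. On each of these sets $i_j$ is constant, so (6) is a composition of two maps as in the claim. It produces a set of type $(k_j,a_{j+1})$. Splitting that set according to residues modulo $k_{j+1}$ completes the induction.

As the residue varies, $i_j$ takes every integer value in $[a_j,10a_j)$. Take the set on which $i_j=i$, and let $\Gamma$ be its image under the first of the two maps. The bound on $\theta$ is (8). ∎

**Lemma 9.** Let $\Gamma$ have type $(k,i)$, and put $h=2^i$. Let $p,q$ be coprime integers with $q$ odd. Then the values of $qy-px$ on $\Gamma$ include a full coset of $(k/h)\mathbb Z$.

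*Proof.* Let $(r,r')$ be the residue of $\Gamma$, and let $\tau=qr'-pr+kw/h$ with $w\in\mathbb Z$. We look for a point with first coordinate $n=r+kn'$, subject to
$$q\mid w+hpn'\qquad\text{and}\qquad q\psi(n)=\tau+\mathbb Z.$$
The first condition prescribes $n'$ modulo $q$, because $\gcd(hp,q)=1$. The second prescribes $n'$ modulo $h$, because $q$ and $k$ are odd and $\psi$ is a bijection. By the Chinese remainder theorem, both can be satisfied.

Now put
$$y=\frac{\tau+pn}{q}=r'+\frac kh\cdot\frac{w+hpn'}{q}.$$
Then $y\in h^{-1}\mathbb Z$ and $y\bmod k=r'$. Also $qy+\mathbb Z=q\psi(n)$, and hence $y+\mathbb Z=\psi(n)$, since $q$ is odd. So $(n,y)\in\Gamma$ and $qy-pn=\tau$. ∎

### The set $G$ meets every large convex body

Let $K$ have diameter $D$. Let $s\ge2$ be minimal with $D<2^{9^{s-1}}$, and put
$$a=9^s,\qquad k=3^{s+1}.$$
Then $2^a>D^9$ and $k^2\ll\ell(K)$. It suffices to prove that $G$ meets $K$ when $\operatorname{area}K\ge2^{15}k^2$. In that case $2\le k\le D$.

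**Step 1: a parallelogram.** The grid of squares with vertices in $2^a\mathbb Z^2$ cuts $K$ into at most four pieces. By (1), the largest piece contains a triangle with at least $1/16$ of its area. It therefore contains a parallelogram with at least $1/32$ of its area.

Write this parallelogram as $z_0+4\Pi$, where $\Pi=-\Pi$. Then $\operatorname{area}\Pi\ge16k^2$. Comparing the area of $\Pi$ with its diameter shows that $\Pi$ contains the Euclidean disc of radius $1/D$ about the origin.

**Step 2: a short vector.** Let $\|\cdot\|_\Pi$ be the norm with unit ball $\Pi$. Let $v=(q,p)$ be a shortest nonzero vector of $\mathbb Z^2$ in this norm, and put $\mu=\|v\|_\Pi$. The integers $p,q$ are coprime. Since $RG=G$, we may reflect the whole picture and assume that $q$ is odd.

Minkowski's convex body theorem gives $\mu^2\operatorname{area}\Pi\le4$, so $\mu\le1/(2k)$. Hence there is $h=2^i$, with $i\ge1$, such that
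$$\tfrac12<kh\mu\le1.$$
Since $khv\in\Pi$, we have $h\le D$, and so $i<9^{s-1}$.

Let $\Lambda(x,y)=qy-px$, and let $W$ be the length of the interval $\Lambda(\Pi)$. Every chord of $\Pi$ parallel to $v$ is at most $2/\mu$ times as long as $v$. Thus $\operatorname{area}\Pi\le2W/\mu$, and
$$W\ge8k^2\mu>k/h.\tag{9}$$

**Step 3: choosing the family.** Put
$$t=\lfloor\log_9i\rfloor,\qquad e=s-t\ge2,$$
and write $t=f+je$ with $0\le f<e$. For the family $P_{e,f}$ we then have
$$a_j\le i<10a_j,\qquad a_{j+1}=a,\qquad3^ek_j=k.$$
Take $\Gamma$ from Lemma 8. Let $x_0$ be the first coordinate of $z_0$, and set
$$\Gamma'=3^e\Gamma+\big(0,\ k\beta(x_0/3^e;i,a)\big).$$

By Lemma 9, $\Lambda(\Gamma')$ contains a coset of $(k/h)\mathbb Z$. By (9), some line parallel to $v$ therefore meets both $\Gamma'$ and $z_0+\Pi$. The set $\Gamma'$ is invariant under translation by $khv$, and $\|khv\|_\Pi\le1$. So $\Gamma'$ has a point $z$ in $z_0+2\Pi$.

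**Step 4: passing to $G$.** Write the first coordinate of $z$ as $3^en$. The points $z$ and $z_0$ lie in the interior of the same grid square from Step 1. Hence no multiple of $2^a$ lies between $n$ and $x_0/3^e$, and
$$|\beta(n;i,a)-\beta(x_0/3^e;i,a)|\le(D/2+1)2^{-a}\le D2^{-a}.$$

By Lemma 8, $G$ has a point on the vertical line through $z$ whose distance from $z$ is at most
$$\big(kD+4\cdot3^e\sqrt a\,\big)2^{-a}\le(kD+k^2)2^{-a}\le2D^{-7}\le1/D .$$
This point lies in $z_0+3\Pi\subset K$, as required.

The visibility bound follows exactly as in Corollary 2. This completes the proof of Theorem 3. ∎
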